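\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}}
\def\p{\partial}
\def\cL{\mathcal{L}}
\def\cD{\mathcal{D}}

\usepackage[colorlinks, linkcolor=black, citecolor=black]{hyperref}

\begin{document}

\title{Backward Uniqueness for Mean Curvature Flow at Nondegenerate Cylindrical Singularities and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a closed embedded mean curvature flow which forms nondegenerate cylindrical singularities, such as the generic neck pinch, is determined by its singular final slice. The result holds in every dimension and needs no symmetry or convexity. In particular, every symmetry of the singular slice is a symmetry of the whole flow. The proof adapts the idea, used by Lei, Yang and Yuan for the Navier--Stokes equations, of pairing a singular power weight in time with a polynomial weight in space.
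\end{abstract}

\section{Introduction}\label{intro}

Let $n\ge2$. We study backward uniqueness for smooth closed embedded hypersurfaces $M_t\subset\R^{n+1}$, possibly disconnected, that move by mean curvature:
\begin{equation}\label{mcf}
\p_tx=-H\nu,\qquad 0\le t<T .
\end{equation}
The curvature may blow up as $t\to T$. The \emph{final slice} $M_T$ is the compact set of all limits of sequences $x_j\in M_{t_j}$ with $t_j\to T$. A point $p\in M_T$ is \emph{regular} if, in a ball around $p$, the $M_t$ converge smoothly and with multiplicity one to an embedded hypersurface. Otherwise $p$ is \emph{singular}. Put
\[
\tau=T-t,\qquad s=-\log\tau,\qquad \Sigma_s=\tau^{-1/2}(M_t-p).
\]
A singular point $p$ is \emph{cylindrical} if, after a rotation, $\Sigma_s$ converges locally smoothly and with multiplicity one to
\[
\Sph^k(\varrho)\times\R^m,\qquad \varrho=\sqrt{2k},\quad m=n-k,\quad 1\le k\le n-1 .
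\]
It is \emph{nondegenerate} if the radius of $\Sigma_s$ over $y\in\R^m$ is $\varrho+\frac{\varrho}{4s}(|y|^2-2m)+o(\frac1s)$, so that the neck opens in every axial direction. See Section \ref{pre} for details.

The question is whether two different flows can have the same final slice. We are concerned with the case in which $T$ is a singular time.

\subsection{Background}

For smooth flows the answer is known. Huang \cite{Huang} proved that two complete solutions of \eqref{mcf} with bounded second fundamental forms on $[0,t_1]$ agree on $[0,t_1]$ if they agree at $t_1$. See Lee and Ma \cite{LM} for extensions, and Kotschwar \cite{Kot} for the Ricci flow. For self-similar solutions, Wang \cite{Wang} showed that an asymptotically conical shrinking end is determined by its cone.

At a singular time of a closed flow, the closest earlier result is due to Daniels-Holgate and Hershkovits \cite{DH}. They proved backward uniqueness when all singularities of both flows are isolated, of multiplicity one, and asymptotically conical. Such singularities are unstable. The only stable singularity models are spheres and cylinders \cite{CM}, and a generic surface in $\R^3$ develops no others \cite{CCMS,BK}. Among cylindrical singularities, the nondegenerate ones are the generic ones; see \cite{SX,SWX,DHS} for precise statements. Backward uniqueness plainly fails at a spherical singularity. For generic singularities the problem therefore reduces to the nondegenerate cylindrical case, which to our knowledge has remained open.

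Recently, Daniels-Holgate, Hershkovits and Sz\'ekelyhidi \cite{DHS} proved a backward uniqueness theorem for the conjugate linearized equation on a flow that emerges from nondegenerate cylindrical singularities. That is a linear statement about the times after the singularity, and it does not compare two flows that run into one.

Here is a concrete form of the problem.
\begin{center}
(Q)\quad A closed surface forms a nondegenerate neck pinch, and at that moment\\ it is a surface of revolution. Was it a surface of revolution from the start?
\end{center}
A neck becomes rounder as it pinches, so one might expect that the asymmetry of the initial surface can be lost in the singularity. We show that it cannot.

\subsection{Main Result}

\begin{theorem}\label{main}
Let $M^1_t$ and $M^2_t$, $0\le t<T$, be smooth closed embedded solutions of \eqref{mcf}. Assume that all singular points of both flows at time $T$ are cylindrical, and that those of $M^1$ are nondegenerate. If $M^1_T=M^2_T$ as sets, then $M^1_t=M^2_t$ for all $0\le t<T$.
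\end{theorem}

\begin{remark}
There may be several singular points, with different values of $k$. A component that shrinks to a round point leaves an isolated point in the final slice, and the theorem applies once such components are removed from both flows. In a mean convex flow all other singularities are cylindrical \cite{White}, so any mean convex flow is allowed as the competitor $M^2$.
\end{remark}

Some restriction on the singularities is needed, even among cylindrical ones.

\begin{example}
A convex hypersurface with no centre of symmetry shrinks to a point, and its reflection through that point gives a second flow with the same final slice. Likewise, a thin torus of revolution in $\R^3$ with nearly round cross-section collapses onto a circle of degenerate cylindrical singularities. If the cross-section has no axis of symmetry, reflection across the plane of the circle gives a second flow with the same final slice.
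\end{example}

In these examples the final slice has no regular points. We do not decide what happens at degenerate singularities when a regular part survives, and we do not treat conical and cylindrical singularities that occur at the same time.

Theorem \ref{main} has the following consequences. The second one describes the way a weak flow continues through nondegenerate cylindrical singularities \cite{SWX}.

\begin{corollary}\label{sym}
If all singular points of $M_t$ at time $T$ are nondegenerate cylindrical, then every isometry of $\R^{n+1}$ that preserves $M_T$ preserves each $M_t$. In particular, {\rm(Q)} has a positive answer.
\end{corollary}

\begin{corollary}\label{through}
Let $M^1_t,M^2_t$, $0\le t\le T$, be Hausdorff continuous families of compact sets, and let $0=T_0<T_1<\dots<T_N=T$. Suppose that on each interval $(T_{j-1},T_j)$ both families are smooth closed embedded solutions of \eqref{mcf}, with only nondegenerate cylindrical singularities at $T_j$. If $M_T^1=M_T^2$, then $M^1_t=M^2_t$ for all $t\in[0,T]$.
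\end{corollary}

\begin{proof}[Proof of the corollaries]
If an isometry $S$ preserves $M_T$, apply Theorem \ref{main} to $M_t$ and $S(M_t)$. For Corollary \ref{through}, equality at $T_j$ gives equality on $(T_{j-1},T_j]$ by Theorem \ref{main}, and then at $T_{j-1}$ by continuity.
\end{proof}

\subsection{Main Ingredients}

For $t$ near $T$, the flow $M^2$ is the normal graph of a function $w$ over $M^1$, and $w$ solves a linear parabolic equation with coefficients that blow up at the critical rate. There are two difficulties.

\medskip\noindent
\textit{(a) The tangent flow does not see the final data.} A conical shrinker leaves a cone at time $T$, on which the condition $w(T)=0$ can be used. A cylinder leaves only its axis. We therefore centre our estimates at regular points $q\in M_T$ and make them uniform as $q$ approaches a singular point. A bound with the Gaussian weight would allow $w$ to grow like $e^{c|x-q|^2/\tau}$, and the condition $w(T)=0$ would be lost in a limit.

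Here we use the idea of Lei, Yang and Yuan \cite{LYY}. For bounded solutions of the Navier--Stokes equations, where the pressure rules out Gaussian weights, they keep a singular power weight in time and take a polynomial weight in space. Our weight is the scale-invariant version
\[
\tau^{-a}\Big(1+\frac{|x-q|^2}{\tau}\Big)^{-b},\qquad b=a+\frac78 .
\]
Since $b-a>\frac34$, the weight localizes $w$ near $q$. Since $b-a<1$, the resulting bound on $w$ is integrable up to time $T$, and the final condition survives. We use this weight in a blow-up argument of the kind found in \cite{Simon}, and obtain $w=O(\tau^a)$ for every $a$ (Theorem \ref{decay}).

\medskip\noindent
\textit{(b) The neck shrinks at the borderline rate.} To pass from infinite order decay to $w\equiv0$, we follow the commutator argument of \cite{LYY} with a time weight close to $\tau^{-a}$ (Theorem \ref{weight}). It requires the rescaled metric $\tau^{-1}g$ to be nondecreasing up to an error integrable in $s$. The neck differs from a cylinder by $1/s$, which is not integrable. However, the contraction rate of the metric is the product $2H\kappa$, with $\kappa$ a principal curvature, and in this product the harmful terms of order $1/s$ cancel (Lemma \ref{curv}).

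\medskip
The division of the proof into a decay statement and a global uniqueness statement also appears in \cite{DH,DHS}.

\subsection{Structure of the Paper}

Section \ref{pre} recalls the normal form of a cylindrical singularity and derives the equation for $w$. Section \ref{carleman} contains the two weighted estimates. Theorem \ref{main} is proved in Section \ref{pf}.

\medskip\noindent
\textit{Notations.} We write $X\lesssim Y$ if $X\le CY$, where $C$ may depend on the flows but not on the point or the time, and $X\approx Y$ if both $X\lesssim Y$ and $Y\lesssim X$. The second fundamental form is $A$, the principal curvatures are $\kappa_i$, and the induced metric $g$ satisfies $\p_tg=-2HA$. Rescaled flows are written
\[
M[q,\lambda]_\tau=\lambda^{-1}(M_{T-\lambda^2\tau}-q),
\]
so that $\tau$ is always the time remaining. Convergence of hypersurfaces is locally smooth and with multiplicity one.

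\section{Preliminary}\label{pre}

Near a cylindrical singularity $p$ we put the origin at $p$ and write $x=(x',z)\in\R^{k+1}\times\R^m$ and $\tau^{-1/2}x=(X',y)$. We call $\{0\}\times\R^m$ the \emph{axis}. For $I\subset\{1,\dots,m\}$ let $y_I=(y_i)_{i\in I}$. We use the following weak version of the $H^1$ and $C^1$ normal forms of Sun and Xue.

\begin{theorem}[\cite{SX}; see also \cite{SWX}]\label{normal}
Let $p$ be a cylindrical singularity. After a rotation of the axis there are $I\subset\{1,\dots,m\}$ and $\delta,\vartheta>0$ with the following property. For large $s$, the part of $\Sigma_s$ in $\{|X'|\le2\delta\sqrt s,\ |y|\le2\delta\sqrt s\}$ is a radial graph $X'=u(\theta,y,s)\theta$, $\theta\in\Sph^k$, and as $s\to\infty$,
\begin{align}
u&=\varrho+\frac{\varrho}{4s}\sum_{i\in I}(y_i^2-2)+O(s^{-1-\vartheta})&&\text{in }L^2(\{|y|\le L\})\text{ for each }L,\label{N1}\\
u&=\varrho\Big(1+\frac{|y_I|^2}{2s}\Big)^{1/2}+o(1)&&\text{in }C^1(\{|y|\le2\delta\sqrt s\}).\label{N2}
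\end{align}
\end{theorem}

\begin{definition}
The singularity is \emph{nondegenerate} if $I=\{1,\dots,m\}$.
\end{definition}

\begin{remark}\label{higher}
By \eqref{N2} and the interior estimates for graphical flows \cite{EH}, all derivatives of $u$ in $(\theta,y)$ are bounded once $\delta$ is decreased. By interpolation, after decreasing $\vartheta$, both \eqref{N1} and \eqref{N2} hold in $C^j$ for every $j$. We assume this from now on, together with $\delta,\vartheta\le\frac12$.
\end{remark}

We also use two standard facts. First, by comparison with shrinking spheres,
\begin{equation}\label{avoid}
\operatorname{dist}(x,M_{t'})\le\sqrt{2n(t-t')}\qquad\text{for }x\in M_t,\quad t'<t\le T .
\end{equation}
Second, if a sequence of closed embedded flows converges at one time to a round cylinder, then it converges to the shrinking cylinder at later times, uniformly as long as the radius stays bounded below. Indeed, pseudolocality gives curvature bounds for a time that depends only on the radius, uniqueness of complete flows with bounded curvature identifies the limit, and the argument can be repeated. Both results are in \cite{CY}.

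For small $z\neq0$ let
\[
\ell(z)=|z|\big(\log|z|^{-2}\big)^{-1/2},\qquad \ell(0)=0 .
\]
The next lemma is a form of the known cusp description of the final slice \cite{SWX}. We include the short proof.

\begin{lemma}\label{cusp}
Let $p=0$ be a cylindrical singularity.

{\rm(i)} Suppose $\lambda_j\to0$ and $\lambda_j^{-1}(\log\lambda_j^{-2})^{-1/2}z_j\to\xi\in\R^m$. Then $M[(0,z_j),\lambda_j]_\tau$ converges for $\tau>0$ to the cylinder $|x'|^2=2k\tau+k|\xi_I|^2$. If $\xi_I\ne0$, the convergence holds up to $\tau=0$.

{\rm(ii)} If $x\in M_t$, $t\le T$, and $(x,t)$ is close to $(0,T)$, then $|x'|^2\lesssim\tau+\ell(z)^2$.
\end{lemma}

\begin{proof}
(i) We have $M[(0,z_j),\lambda_j]_\tau=\sqrt\tau\,(\Sigma_{s_j}-(0,y_j))$, where $s_j=-\log(\lambda_j^2\tau)$ and $y_j/\sqrt{s_j}\to\xi/\sqrt\tau$. So \eqref{N2} gives the claim for $\tau>|\xi|^2/\delta^2$. The second fact above extends it to the remaining times.

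(ii) For $x\ne0$ define the small number $\tau_x$ by $\max(|x'|,|z|)^2=\delta^2\tau_x|\log\tau_x|$. If $\tau\ge\tau_x$, then $x$ lies in the graphical region and $|x'|\lesssim\sqrt\tau$. If $\tau<\tau_x$, then by \eqref{avoid} there is a point of $M_{T-\tau_x}$ within $\sqrt{2n\tau_x}$ of $x$. That point lies in the graphical region, so $|x'|\lesssim\sqrt{\tau_x}$. It follows that $|z|^2=\delta^2\tau_x|\log\tau_x|$, and hence $\tau_x\approx\ell(z)^2$.
\end{proof}

\begin{remark}\label{scales}
If $z_j\to0$, $\lambda_j\to0$ and $\ell(z_j)/\lambda_j\to c\in[0,\infty)$, then (i) applies along a subsequence with $|\xi|=c$. This is clear if $|z_j|\le\lambda_j$. Otherwise $\lambda_j<|z_j|\lesssim\lambda_j|\log\lambda_j|^{1/2}$, so $\log|z_j|/\log\lambda_j\to1$.
\end{remark}

From now on $M^1,M^2$ are as in Theorem \ref{main}, and $M_T$ is their common final slice.

\begin{lemma}\label{same}
The two flows have the same singular points. These are finite in number and lie in the closure of the regular points. At each of them the two flows have the same axis and are both nondegenerate.
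\end{lemma}

\begin{proof}
At a regular point the tangent cone of the set $M_T$ is a hyperplane. At a cylindrical singularity it is contained in the axis by Lemma \ref{cusp}(ii), so its dimension is at most $n-1$. Thus the singular sets agree.

Let $p=0$ be singular, and let $P^i$ be the axis of $M^i$. Apply Lemma \ref{cusp} to $M^1$ with any $z_j\to0$, $z_j\neq0$, and $\lambda_j=\ell(z_j)$, so that $|\xi_I|=1$. It shows that all points of $M_T\setminus\{p\}$ near $p$ are regular, and that
\begin{equation}\label{near}
\operatorname{dist}((0,z),M_T)\lesssim\ell(z).
\end{equation}
So the compact singular set is finite, regular points are dense, and the tangent cone at $p$ is all of $P^1$. In particular $P^1\subset P^2$.

Let $e\in P^1$ be a unit vector. As $r\to0$, the sets $\ell(re)^{-1}(M_T-re)$ converge to a cylindrical hypersurface with axis $P^1$. Now apply Lemma \ref{cusp}(i) to $M^2$, with its own index set $I$. If $e_I=0$, then by \eqref{avoid} the limit of these sets lies in $P^2$, which is impossible. So $e_I\ne0$, and the limit is a cylinder with axis $P^2$. Hence $P^1=P^2$. Since $e$ was arbitrary, $I=\{1,\dots,m\}$.
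\end{proof}

\begin{lemma}\label{limits}
{\rm(i)} For $t$ near $T$, every point of $M^1_t\cup M^2_t$ is within $C\sqrt\tau$ of $M_T$.

{\rm(ii)} Let $q_j\in M_T$ and $\lambda_j\to0$. Along a subsequence, $M^1[q_j,\lambda_j]$ and $M^2[q_j,\lambda_j]$ converge to the same flow, and one of the following holds.
\begin{itemize}
\item[{\rm(S)}] The limit is a cylinder of radius $\sqrt{2k\tau}$ whose axis contains the origin, and the convergence holds for $\tau>0$.
\item[{\rm(R)}] The limit is a static hyperplane, or a cylinder of radius $\sqrt{2k\tau+c}$ with $c>0$, and the convergence holds up to $\tau=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(ii) We may assume that $q_j$ converges. If its limit is regular, both flows converge to the tangent plane of $M_T$. Otherwise write $q_j=(q_j',z_j)$, so that $|q_j'|\lesssim\ell(z_j)$. If $\ell(z_j)/\lambda_j$ tends to $0$ or to a positive number, Lemma \ref{cusp} and Remark \ref{scales} give (S) or (R), respectively. If $\ell(z_j)/\lambda_j\to\infty$, then at the scale $\ell(z_j)$ both flows converge to the same cylinder up to $\tau=0$. Both final slices contain $q_j$, so at the scale $\lambda_j$ both flows converge to the same hyperplane.

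(i) It suffices to consider a convergent sequence $x_j\in M^i_{T-\tau_j}$ with $\tau_j\to0$. If its limit is regular, the distance to $M_T$ is $O(\tau_j)$. Otherwise write $x_j=(x_j',z_j)$. If $\ell(z_j)\lesssim\sqrt{\tau_j}$, use Lemma \ref{cusp}(ii) and \eqref{near}. If $\ell(z_j)/\sqrt{\tau_j}\to\infty$, then by Lemma \ref{cusp} the speed near $x_j$ is $O(1/\ell(z_j))$ up to time $T$, and the distance is $O(\tau_j/\ell(z_j))=o(\sqrt{\tau_j})$.
\end{proof}

Parametrize $M^1_t$ over a fixed closed manifold $M$ by \eqref{mcf}. The symbols $g,A,H,\nu$ now refer to $M^1$. Lemma \ref{limits} shows that for small $\tau$ the hypersurface $M^2_t$ is the graph $\{x+w\nu\}$ of a smooth function $w$ on $M^1_t$, and that uniformly on $M$, as $\tau\to0$,
\begin{equation}\label{typeI}
\tau|A|^2\le\tfrac12+o(1),\qquad |\nabla^jA|=O(\tau^{-\frac{j+1}2}),\qquad |\nabla^jw|=o(\tau^{\frac{1-j}2})\qquad(j\ge0).
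\end{equation}
The flow equation for $M^2$ is a quasilinear equation for $w$. It has the solution $0$, and its linearization there is $\p_t-\Delta-|A|^2$. So it can be written as
\begin{equation}\label{lin}
\p_tw=\tilde g^{ij}\nabla_i\nabla_jw+B\cdot\nabla w+(|A|^2+V)w .
\end{equation}
Here $\tilde g^{ij}-g^{ij}$, $B$ and $V$ are smooth expressions in $w,\nabla w,A,\nabla A$ that vanish when $w=0$ and $\nabla w=0$. By scaling and \eqref{typeI}, we can fix $\tau_0>0$ such that
\begin{equation}\label{coef}
|\tilde g^{-1}-g^{-1}|\le\frac12,\qquad |B|\le\tau^{-1/2},\qquad |A|^2+|V|\le\frac3{4\tau}\qquad\text{for }0<\tau\le\tau_0 .
\end{equation}
Near a regular point both flows are smooth up to time $T$. So $w$ is smooth up to $T$ there, with $w=0$ at $t=T$. By \eqref{lin} all its time derivatives vanish at $T$ as well. Thus
\begin{equation}\label{flat}
w=O(\tau^N)\quad\text{for every $N$, in a neighbourhood of each regular point.}
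\end{equation}

\section{Weighted Estimates}\label{carleman}

\subsection{An Estimate with a Polynomial Weight}

The constants in \eqref{flat} could blow up near a singular point. Our first estimate shows that they do not. We write $w(x,\tau)$ for the value of $w$ at $x\in M^1_{T-\tau}$.

\begin{theorem}\label{decay}
Let $a>0$ be irrational and $b=a+\frac78$. There is $C_a$ such that for all regular $q\in M_T$ and all $0<\tau\le\tau_0$,
\begin{equation}\label{Fq}
F_q(\tau):=\max_{x\in M^1_{T-\tau}}\ \tau^{-a}\Big(1+\frac{|x-q|^2}\tau\Big)^{-b}|w(x,\tau)|\le C_a .
\end{equation}
Consequently $w$ and all its derivatives in space and time are $O(\tau^N)$ for every $N$, uniformly on $M$.
\end{theorem}

We first check that the equation propagates polynomial bounds, with a loss whose exponent does not depend on the degree.

\begin{lemma}\label{poly}
Let $q\in\R^{n+1}$, $0<\tau\le\lambda^2\le\tau_0$, and $\Phi(x)=(1+|x-q|^2/\lambda^2)^b$. Then
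\[
\max\frac{|w(\cdot,\tau)|}{\Phi}\le C_b\Big(\frac{\lambda^2}\tau\Big)^{3/4}\max\frac{|w(\cdot,\lambda^2)|}{\Phi}.
\]
\end{lemma}

\begin{proof}
The Euclidean derivatives of $\Phi$ satisfy $\lambda|D\Phi|+\lambda^2|D^2\Phi|\le C_b\Phi$. Since $|A|\lesssim\tau^{-1/2}$ and $\sqrt\tau\le\lambda$, the restriction of $\Phi$ to the flow satisfies
\[
|\p_t\Phi|+|\tilde g^{ij}\nabla_i\nabla_j\Phi|+|B\cdot\nabla\Phi|\le\frac{C_b'}{\lambda\sqrt\tau}\,\Phi .
\]
By \eqref{coef}, $\tau^{-3/4}\exp(-2C_b'\sqrt\tau/\lambda)\,\Phi$ is a positive supersolution of \eqref{lin} for $\tau\le\lambda^2$. The maximum principle on $M$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
Fix a regular point $q$. Near $q$ we have \eqref{flat}, and away from $q$ the weight in \eqref{Fq} is $O(\tau^{7/8})$. So $F_q(\tau)\to0$ as $\tau\to0$, and $F_q$ attains its maximum on $(0,\tau_0]$.

Suppose that \eqref{Fq} fails. Then there are regular points $q_j$ whose maxima $F_j$ tend to infinity. Let $F_j$ be attained at $(x_j,\tau_j)$. Since $w$ is bounded and the weight equals $\tau^{7/8}(\tau+|x-q|^2)^{-b}$, we have $\tau_j\to0$ and $|x_j-q_j|\to0$.

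We claim that $R_j=|x_j-q_j|/\sqrt{\tau_j}$ is bounded. If $R_j\ge1$, Lemma \ref{poly} with $\lambda=|x_j-q_j|$ gives
\[
F_j\lambda^{2a}R_j^{7/4}\le F_j\tau_j^a(1+R_j^2)^b=|w(x_j,\tau_j)|\le 2^bC_bR_j^{3/2}\lambda^{2a}F_{q_j}(\lambda^2)\le 2^bC_bR_j^{3/2}\lambda^{2a}F_j .
\]
This proves the claim.

Now define, on the flow $M^1[q_j,\sqrt{\tau_j}]$,
\[
W_j(x,\tau)=\frac{w(q_j+\sqrt{\tau_j}\,x,\ \tau_j\tau)}{F_j\tau_j^a}.
\]
For $0<\tau\le\tau_0/\tau_j$ we have
\begin{equation}\label{Wbound}
|W_j(x,\tau)|\le\tau^a\Big(1+\frac{|x|^2}\tau\Big)^b=\tau^{-7/8}(\tau+|x|^2)^b .
\end{equation}
Pass to a subsequence as in Lemma \ref{limits}(ii). The two rescaled flows have the same limit, so the rescaled coefficients $\tilde g^{ij}-g^{ij}$, $B$, $V$ tend to zero locally smoothly. By interior estimates, a subsequence of $W_j$ converges for $\tau>0$ to a solution of
\begin{equation}\label{jacobi}
\p_tW=\Delta W+|A|^2W
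\end{equation}
on the limit flow. It satisfies \eqref{Wbound} for all $\tau>0$. Since $R_j$ is bounded, $W(\cdot,1)\not\equiv0$. We show that this is impossible.

\medskip\noindent
\textit{Case} (S). The function $\overline W(X,s)=W(\sqrt\tau X,\tau)$ is defined on $\Sph^k(\varrho)\times\R^m$ for all $s\in\R$, and
\[
\p_s\overline W=\Big(\Delta-\frac12y\cdot\nabla_y+\frac12\Big)\overline W,\qquad |\overline W|\le e^{-as}(1+|X|^2)^b .
\]
By interior estimates its derivatives also grow at most polynomially in $X$. The operator on the right is self-adjoint in $L^2(e^{-|y|^2/4})$. Products of spherical harmonics and Hermite polynomials form an eigenbasis, with eigenvalues $-\mu$, where
\[
\mu=\frac{l(l+k-1)}{2k}+\frac d2-\frac12,\qquad l,d=0,1,2,\dots
\]
Each coefficient of $\overline W$ is a multiple of $e^{-\mu s}$ and is $O(e^{-as})$ on the whole line. Since $\mu$ is rational and $a$ is not, every coefficient vanishes. So $W\equiv0$.

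\medskip\noindent
\textit{Case} (R). On any fixed ball, for large $j$, the function $W_j$ is smooth up to $\tau=0$ and vanishes there. The coefficients of its equation converge smoothly up to $\tau=0$. By \eqref{Wbound}, the $W_j$ are bounded in $L^1$ on bounded subsets of space-time. The local $L^1$--$L^\infty$ estimate and the Schauder estimates for parabolic equations hold up to the latest time, which is $\tau=0$. So $W_j\to W$ locally smoothly up to $\tau=0$, and $W(\cdot,0)=0$. The same estimates on the limit flow show that $W$ grows at most polynomially in $x$, uniformly for $0\le\tau\le1$.

On a cylinder, expand $W$ in spherical harmonics. By \eqref{jacobi}, each coefficient is a positive smooth function of $\tau\in[0,1]$ times a solution $f$ of the heat equation on $\R^m$ with polynomial growth. On a hyperplane, $f=W$ is itself such a solution on $\R^n$. Taking Fourier transforms of tempered distributions, we get $e^{-|\xi|^2}\hat f|_{\tau=1}=\hat f|_{\tau=0}=0$. So $W(\cdot,1)\equiv0$.

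\medskip
Both cases give a contradiction, and \eqref{Fq} is proved. By Lemmas \ref{same} and \ref{limits}(i), every $x\in M^1_{T-\tau}$ is within $C\sqrt\tau$ of a regular point $q$ when $\tau$ is small. Hence $w=O(\tau^a)$ uniformly on $M$, for every irrational $a>0$. Spatial derivatives are estimated by interpolation with \eqref{typeI}, and time derivatives by \eqref{lin}.
\end{proof}

\subsection{A Weighted $L^2$ Estimate}

In this subsection $\gamma(s)$, $s\ge s_0$, is any smooth family of metrics on a closed manifold $M$. The symbols $\nabla$, $\Delta$, $|\cdot|$ and $d\mu$ refer to $\gamma(s)$, and $\beta$ is defined by $\p_sd\mu=\beta\,d\mu$. Let $\psi,\sigma$ be smooth functions on $M\times[s_0,\infty)$ with $0\le\psi\le1$, let $0<\vartheta\le\frac12$ and $C_0\ge1$, and put
\[
\omega=\psi+s^{-1-\vartheta},\qquad G=\p_s\gamma+C_0s^{-1-\vartheta}\gamma,\qquad \cL=\p_s+\frac\beta2-\Delta-\sigma .
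\]
We assume that for all tangent vectors $\xi$,
\begin{gather}
G(\xi,\xi)\ge\omega|\xi|^2,\label{H1}\\
|d\psi(\xi)|^2+|d\beta(\xi)|^2\le C_0\,\omega\,G(\xi,\xi),\label{H2}\\
|\sigma|\le C_0,\qquad|\p_s\sigma|\le C_0\,\omega .\label{H3}
\end{gather}

\begin{theorem}\label{weight}
Assume \eqref{H1}--\eqref{H3} and let $\varphi(s)=s-s^{1-\vartheta/2}$. There are $s_1$ and $a_0$ such that for all $a\ge a_0$ and $f\in C_c^\infty(M\times(s_1,\infty))$,
\begin{equation}\label{carl}
\iint e^{2a\varphi}(\psi+\varphi'')\big(af^2+|\nabla f|^2\big)\,d\mu\,ds\le16\iint e^{2a\varphi}|\cL f|^2\,d\mu\,ds .
\end{equation}
\end{theorem}

\begin{remark}
We have $e^{a\varphi}=h(\tau)^{-a}$ with $h(\tau)=\tau\exp(|\log\tau|^{1-\vartheta/2})$. This takes the place of $h(t)=te^{-t}$ in \cite{LYY}. The weight is at most $\tau^{-a}$, so Theorem \ref{decay} suffices to apply it, while $\varphi''$ dominates $s^{-1-\vartheta}$. Adapting the convexity of a weight to an integrable error is a known device \cite{EF}. The auxiliary multiplier in the proof is used as in \cite{LS}.
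\end{remark}

\begin{proof}[Proof of Theorem \ref{weight}]
Choose $s_1$ so that $\frac12\le\varphi'\le1$ and $8C_0s^{-1-\vartheta}\le\varphi''\le1$ for $s\ge s_1$. In particular $\omega\le\psi+\varphi''$. Let $v=e^{a\varphi}f$. Then $e^{a\varphi}\cL f=Jv+Kv$, where
\[
J=-\Delta-\sigma-a\varphi',\qquad K=\p_s+\frac\beta2
\]
are symmetric and skew-symmetric, respectively, in $L^2(d\mu\,ds)$. Since
\[
\p_s\big(|\nabla v|^2d\mu\big)=\big(2\nabla v\cdot\nabla\p_sv-\p_s\gamma(\nabla v,\nabla v)+\beta|\nabla v|^2\big)d\mu,
\]
integration by parts gives the commutator identity
\begin{equation}\label{comm}
2\langle Jv,Kv\rangle=\iint\p_s\gamma(\nabla v,\nabla v)+v\,d\beta(\nabla v)+(\p_s\sigma+a\varphi'')v^2 .
\end{equation}
Let $Z=\frac14(\psi-\varphi'')$. From $\|Jv+\frac12Zv\|^2\ge0$ we get
\begin{equation}\label{mult}
\|Jv\|^2\ge\iint-Z|\nabla v|^2-\frac14v\,d\psi(\nabla v)+\Big(a\varphi'Z+\sigma Z-\frac14Z^2\Big)v^2 .
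\end{equation}
Adding \eqref{comm} and \eqref{mult}, we find $\|Jv+Kv\|^2\ge\iint(I_1+I_2+I_3)$, where
\begin{align*}
I_1&=G(\nabla v,\nabla v)+v\Big(d\beta-\frac14d\psi\Big)(\nabla v),\\
I_2&=\Big(\frac14\varphi''-\frac14\psi-C_0s^{-1-\vartheta}\Big)|\nabla v|^2,\\
I_3&=\Big(a\varphi''+a\varphi'Z+\p_s\sigma+\sigma Z-\frac14Z^2\Big)v^2 .
\end{align*}
Below, $C$ depends only on $C_0$. By \eqref{H2} and then \eqref{H1},
\[
I_1\ge\frac12G(\nabla v,\nabla v)-C\omega v^2\ge\frac12\psi|\nabla v|^2-C\omega v^2 .
\]
By the choice of $s_1$ and \eqref{H3},
\[
I_2\ge\Big(\frac18\varphi''-\frac14\psi\Big)|\nabla v|^2,\qquad I_3\ge\Big(\frac a8-C\Big)(\psi+\varphi'')v^2 .
\]
Since $\nabla v=e^{a\varphi}\nabla f$, the sum of these three bounds gives \eqref{carl} for large $a$.
\end{proof}

\begin{corollary}\label{unique}
Assume \eqref{H1}--\eqref{H3}. Let $w$ be smooth on $M\times[s_0,\infty)$ and satisfy
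\begin{equation}\label{ineq}
|\cL w|^2\le C_1\big(\omega w^2+e^{-s}|\nabla w|^2\big).
\end{equation}
If $\int_M(w^2+|\nabla w|^2)\,d\mu=O(e^{-Ns})$ for every $N$, then $w=0$ for all large $s$.
\end{corollary}

\begin{proof}
Fix $s_2>s_1$ with $32C_1e^{-s}\le\varphi''$ for $s\ge s_2$. Let $\chi(s)$ be a smooth cut-off that vanishes for $s\le s_2$ and equals $1$ for $s\ge s_2+1$. Since $e^{2a\varphi}\le e^{2as}$, the decay of $w$ allows us to take $f=\chi w$ in \eqref{carl}, by cutting off at large $s$ and passing to the limit. For $a\ge\max(a_0,64C_1)$ the terms coming from \eqref{ineq} are absorbed on the left. As $\varphi$ is increasing, what remains implies
\[
\frac a2\,e^{2a\varphi(s_2+2)}\int_{s_2+2}^\infty\int_M\varphi''w^2\,d\mu\,ds\le32\,e^{2a\varphi(s_2+1)}\iint|\chi'|^2w^2\,d\mu\,ds .
\]
Sending $a$ to infinity shows that $w=0$ for $s\ge s_2+2$.
\end{proof}

\section{Proof of the Main Result}\label{pf}

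We apply Corollary \ref{unique} to the rescaled metric. This requires a sharp estimate for the curvature of $M^1$. Write $\bar A$, $\bar H$, $\bar\kappa_i$ for the curvatures of $\tau^{-1/2}M^1_t$. In this section, lengths and gradients are measured in its metric $\bar g=\tau^{-1}g$. Since $\p_tg=-2HA$,
\begin{equation}\label{metric}
\p_s\bar g=\bar g-2\bar H\bar A .
\end{equation}
Choose $\delta$ and $\vartheta$ common to the finitely many singular points. The \emph{core} at a singular point is the part of the graph in Theorem \ref{normal} on which
\[
\zeta:=|y|^2/s\le\delta^2 .
\]

\begin{lemma}\label{curv}
There are $L,c_1>0$ such that the following hold for large $s$, for all $i$ and all tangent vectors $\xi$.

{\rm(i)} In the part of a core where $|y|\le2L$,
\begin{gather*}
1-2\bar H\bar\kappa_i\ge\frac\zeta2-Cs^{-1-\vartheta},\qquad \p_s\bar g(\xi,\xi)\ge|dy(\xi)|^2-\frac Cs|\xi|^2,\\
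|d\bar H(\xi)|\lesssim s^{-1}|dy(\xi)|+s^{-1-\vartheta}|\xi|,\qquad \Big||\bar A|^2-\frac12\Big|+\Big|\bar H^2-\frac k2\Big|\lesssim\frac1s .
\end{gather*}

{\rm(ii)} In the part of a core where $|y|\ge2L$,
\[
1-2\bar H\bar\kappa_i\ge\frac\zeta4,\qquad|\nabla\bar H|+\Big||\bar A|^2-\frac12\Big|+\Big|\bar H^2-\frac k2\Big|\lesssim\zeta .
\]

{\rm(iii)} Outside the cores, $1-2\bar H\bar\kappa_i\ge c_1$ and $|\bar A|+|\nabla\bar H|\lesssim1$.
\end{lemma}

\begin{proof}
\textit{Proof of} (i). This part holds for any fixed $L$. By \eqref{N1} and Remark \ref{higher}, up to errors $O(s^{-1-\vartheta})$ the principal curvatures are
\[
\frac1\varrho\Big(1-\frac{|y|^2-2m}{4s}\Big)\quad(k\text{ times}),\qquad-\frac\varrho{2s}\quad(m\text{ times}).
\]
Since $\varrho^2=2k$, we have, with an error estimate that holds in $C^1$,
\[
\bar H=\frac k\varrho\Big(1-\frac{|y|^2+2m}{4s}\Big)+O(s^{-1-\vartheta}).
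\]
The terms $\pm2m/(4s)$ cancel in the product. Thus for the first $k$ curvatures
\[
2\bar H\bar\kappa_i=1-\frac{|y|^2}{2s}+O(s^{-1-\vartheta}),
\]
while for the others $2\bar H\bar\kappa_i=O(1/s)$. On the exact cylinder, $\bar g-2\bar H\bar A=|dy|^2$, and $\Sigma_s$ differs from that cylinder by $O(1/s)$ in $C^2$. All four assertions follow.

\medskip\noindent
\textit{Proof of} (ii). Let $f=u^2-2k$ and $0<\eta<1$. We first show that there is $L\ge2/\eta$ such that, for large $s$,
\begin{equation}\label{relative}
|f-k\zeta|\le2\eta\zeta\qquad\text{on }L\le|y|\le2\delta\sqrt s .
\end{equation}
In this region $\zeta\le1$, and by \eqref{N2} we may assume $u^2\ge k$ and $|f-k\zeta|\le1$. For $s\ge s_*$ we use the barriers
\[
f_\pm=k\zeta\pm E,\qquad E=\frac{\eta|y|^2-|y|}s+\epsilon(s)|y|^3,\qquad\epsilon(s)=e^{-(s-s_*)/4}.
\]
The cubic term is suggested by the weighted norms of \cite{BrK}.

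On the parabolic boundary we have $f_-<f<f_+$, provided $L$ and then $s_*$ are large. Indeed, at $s=s_*$ we have $E\ge L^3>1$. On $|y|=L$, \eqref{N1} gives $|f-k\zeta|=(2km+o(1))/s$, and we take $\eta L^2-L>2km+1$. On $|y|=2\delta\sqrt s$, \eqref{N2} gives $f-k\zeta=o(1)$, whereas $E\ge2\eta\delta^2$.

At a point where $\nabla_\theta u=0$, the rescaled flow equation reads
\[
\p_su=\frac{\Delta_\theta u}{u^2}+\alpha^{ij}u_{ij}-\frac ku-\frac12y\cdot\nabla u+\frac u2,\qquad\alpha^{ij}=\delta^{ij}-\frac{u_iu_j}{1+|\nabla u|^2},
\]
where $\nabla$ and the indices refer to $y$. With $\cD=\p_s+\frac12y\cdot\nabla-1$, this becomes
\[
\cD f=\frac{\Delta_\theta f}{u^2}+\alpha^{ij}\Big(f_{ij}-\frac{f_if_j}{2u^2}\Big).
\]
Suppose that $f$ touches $f_\pm$ for the first time, at an interior point. There $\nabla_\theta u=0$ and $\epsilon|y|^3\le E\le1$. Comparing derivatives at that point, we obtain
\[
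\pm\cD f_\pm\le C\big(|\nabla^2f_\pm|+|\nabla f_\pm|^2\big)\le C\Big(\frac1s+\epsilon|y|\Big),
\]
with $C$ depending only on $n$. On the other hand, direct differentiation gives
\[
\pm\cD f_\pm\ge\frac{|y|}{2s}+\frac14\epsilon|y|^3-\frac{k+1}s .
\]
For large $L$ these two inequalities are incompatible. Hence $|f-k\zeta|<E$ for all $s\ge s_*$. Since $\epsilon|y|^3\le\epsilon s^{3/2}\zeta$, \eqref{relative} follows.

Now fix $(y_0,s)$ with $2L\le|y_0|\le\delta\sqrt s$ and $s$ large, and let $\zeta_0=|y_0|^2/s$. On $\{|z-y_0|\le1,\ 1\le\tau\le2\}$, the function
\[
\rho(\theta,z,\tau)=\sqrt\tau\,u(\theta,z/\sqrt\tau,s-\log\tau)
\]
is the radius of a solution of \eqref{mcf}. By \eqref{relative} and $L\ge2/\eta$,
\[
\rho^2=2k\tau+k\zeta_0+O(\eta\zeta_0).
\]
The function $(2k\tau+k\zeta_0)^{1/2}$ is the radius of an exact shrinking cylinder. Both radii have bounded derivatives of all orders. Their difference therefore solves a homogeneous linear uniformly parabolic equation with uniformly smooth coefficients. The Schauder estimates show that the derivatives of $u$ in $(\theta,y)$ of orders one to three are $O(\eta\zeta_0)$ at $(y_0,s)$, with constants independent of $\eta$.

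It follows that $k$ principal curvatures equal $(2k+k\zeta)^{-1/2}+O(\eta\zeta)$, that the others are $O(\eta\zeta)$, and that $|\nabla\bar H|=O(\eta\zeta)$. In particular,
\[
2\bar H\bar\kappa_i\le\frac1{1+\zeta/2}+C\eta\zeta\le1-\frac\zeta3+C\eta\zeta .
\]
We fix $\eta$ with $C\eta\le\frac1{12}$. This also fixes $L$ and proves (ii).

\medskip\noindent
\textit{Proof of} (iii). The upper bounds are in \eqref{typeI}. Let $x_j\in M^1_{T-\tau_j}$ be a convergent sequence outside the cores, with $\tau_j\to0$. If its limit is regular, then $\bar A(x_j)\to0$. Otherwise write $x_j=(x_j',z_j)$ and apply Lemma \ref{cusp}. If $\ell(z_j)/\sqrt{\tau_j}\to\infty$, then again $\bar A(x_j)\to0$. If $\ell(z_j)\lesssim\sqrt{\tau_j}$, then at the scale $\sqrt{\tau_j}$ the hypersurfaces subconverge near $x_j$ to a cylinder of radius $(2k+k|\xi|^2)^{1/2}$, with $|\xi|\ge\delta$. In every case $\limsup2\bar H\bar\kappa_i(x_j)\le(1+\delta^2/2)^{-1}<1$.
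\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tilde g$ be the metric whose inverse is the coefficient $\tilde g^{ij}$ in \eqref{lin}, and put $\gamma=\tau^{-1}\tilde g$. By Theorem \ref{decay} and \eqref{typeI}, the quantities $\gamma-\bar g$, $B$, $V$ and all their derivatives are $O(e^{-Ns})$ for every $N$. So by \eqref{metric}, up to errors of this size,
\[
\p_s\gamma=\bar g-2\bar H\bar A,\qquad\beta=\frac n2-\bar H^2 .
\]

We next choose $\psi$ and $\sigma$. Let $\Psi(\zeta)\le\zeta$ be smooth and nondecreasing, equal to $\zeta$ for $\zeta\le\delta^2/4$, and constant for $\zeta\ge\delta^2/2$. With $c_0=\min(\frac14,c_1)$, put $\psi=c_0\Psi(\zeta)$ in the cores and $\psi=c_0\Psi(\delta^2)$ elsewhere. Then $\psi\approx\zeta$ in the cores and $\psi\approx1$ outside them. Let $\sigma$ be the restriction to $M^1_t$ of a fixed function in $C_c^\infty(\R^{n+1})$ that equals $\frac12+\frac m4$ near each singular point, where $m$ is the dimension of the axis at that point.

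\medskip\noindent
\textit{Verification of \eqref{H1}--\eqref{H3}.} The first inequality in each part of Lemma \ref{curv} gives \eqref{H1} when $C_0$ is large. Since $|\p_s\sigma|\lesssim\tau|H|\lesssim e^{-s/2}$, \eqref{H3} holds too.

In the regions (ii) and (iii) of Lemma \ref{curv} we have $|\nabla\psi|+|\nabla\beta|\lesssim\omega$, so \eqref{H2} follows from \eqref{H1}. In the region (i),
\[
|d\psi(\xi)|^2+|d\beta(\xi)|^2\lesssim s^{-2}|dy(\xi)|^2+\omega^2|\xi|^2 .
\]
By Lemma \ref{curv}(i) and \eqref{H1},
\[
|dy(\xi)|^2\le G(\xi,\xi)+\frac Cs|\xi|^2\lesssim s^{\vartheta}G(\xi,\xi).
\]
As $\vartheta\le\frac12$, we have $s^{-2+\vartheta}\le s^{-1-\vartheta}\le\omega$. So \eqref{H2} holds after enlarging $C_0$, which only increases $G$.

\medskip\noindent
\textit{Conclusion.} Multiplying \eqref{lin} by $\tau$, we get
\[
\cL w=\Big(|\bar A|^2+\frac n4-\frac12\bar H^2-\sigma\Big)w+O(e^{-s})\big(|w|+|\nabla w|\big).
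\]
By Lemma \ref{curv} and the choice of $\sigma$, the first bracket is $O(\psi+1/s)$. Its square is $O(\omega)$, so \eqref{ineq} holds. The area of $M^1_t$ is nonincreasing, so the volume of $\gamma(s)$ is $O(e^{ns/2})$. Theorem \ref{decay} then gives the decay required in Corollary \ref{unique}.

Hence $w=0$ for all large $s$. In other words, there is $t_1<T$ such that $M^1_t=M^2_t$ on $[t_1,T)$. On $[0,t_1]$ both flows have bounded curvature, and Huang's theorem \cite{Huang}, recalled in the introduction, shows that they agree there as well.
\end{proof}

\frenchspacing
\end{document}
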